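# An elementary proof of Erdélyi's oscillation theorem for the Rudin–Shapiro polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_k$ be the Rudin–Shapiro polynomial of degree $n-1$, where $n=2^k$. Erdélyi proved that $|P_k(e^{it})|^2=(1+\eta)n$ has at least $(1/2-|\eta|-\varepsilon)n/2$ solutions in a period when $|\eta|<1/2$ and $k$ is large. His proof uses Rodgers's solution of Saffari's conjecture. We give a short proof whose only input beyond basic calculus and algebra is Bernstein's inequality. It yields the stronger, explicit bound $\frac4{15}\big((1-3\eta^2)n-4\big)$ for every $k\ge2$.

## 1. Introduction

The Rudin–Shapiro polynomials are defined by $P_0=Q_0=1$ and
$$P_{k+1}(z)=P_k(z)+z^{2^k}Q_k(z),\qquad Q_{k+1}(z)=P_k(z)-z^{2^k}Q_k(z).$$
Throughout, $n=2^k$ and $t_j=2\pi j/n$. Let $R_k(t)$ be either $|P_k(e^{it})|^2$ or $|Q_k(e^{it})|^2$. Let $N_k(\eta)$ be the number of distinct solutions $t\in[0,2\pi)$ of
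$$R_k(t)=(1+\eta)n .$$

### Known results

Allouche, Choi, Denise, Erdélyi and Saffari [1] proved that $N_k(\eta)\ge An^{0.5394282}$ for small $|\eta|$ and large $k$, with an absolute constant $A>0$. Erdélyi then obtained the correct order of magnitude [5, Theorems 2.1 and 2.2].

**Theorem A (Erdélyi).**

(i) *Let $k\ge2$. For at least $n/2+2$ values of $j\in\{0,\dots,n-1\}$, the interval $[t_j,t_{j+1}]$ contains a solution of $R_k(t)=n$. Moreover, $N_k(0)\ge n/4+1$.*

(ii) *If $|\eta|<1/2$ and $\varepsilon>0$, then $N_k(\eta)\ge(1/2-|\eta|-\varepsilon)n/2$ for all $k\ge k_{\eta,\varepsilon}$.*

He later extended the case $\eta=0$ to subarcs [6].

The difficult part is (ii), and the only proof of it that I know is the one in [5]. That proof rests on Rodgers's theorem [8] that $|P_k|^2/(2n)$ is asymptotically uniformly distributed in $[0,1]$, as Saffari had conjectured. Rodgers shows that certain matrix products equidistribute in $SU(2)$, by bounding the spectral radius of an operator attached to each nontrivial irreducible representation. No value of $k_{\eta,\varepsilon}$ is given in [5].

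### What is new

We remove the equidistribution theorem from the argument and prove a stronger statement.

**Theorem 1.** *For every $k\ge2$ and every real $\eta$,*
$$N_k(\eta)\ \ge\ \frac4{15}\Big((1-3\eta^2)\,n-4\Big).$$

The right side equals
$$\Big(\frac12-|\eta|\Big)\frac n2\;+\;\frac{n-64}{60}\;+\;|\eta|\Big(\frac12-\frac45|\eta|\Big)n .$$
The last two terms are nonnegative when $n\ge64$ and $|\eta|\le1/2$. So **Theorem 1 implies Theorem A(ii), even with $\varepsilon=0$, for every $k\ge6$.** It also gives a linear lower bound in the wider range $|\eta|<1/\sqrt3$.

The idea is to sample $R_k/n-1$ at the points $t_j$. The squares of the samples add up to about $n/3$, but any block of consecutive samples has sum at most $3/2$. Each excursion above the level $\eta$ therefore contributes only a bounded amount to the sum of squares, so there must be many excursions.

The one result we quote is Bernstein's inequality [3, Section 5.1]: a trigonometric polynomial $U$ of degree at most $d$ satisfies $\|U'\|\le d\|U\|$. Here $\|\cdot\|$ is the maximum norm on $\mathbb R$. Everything we need about $P_k$ and $Q_k$ is derived from their definition.

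## 2. Three identities

On $|z|=1$, the parallelogram law and induction give $|P_k|^2+|Q_k|^2=2^{k+1}$. With $z=e^{it}$, put
$$f_k(t)=\frac{|P_k(z)|^2-|Q_k(z)|^2}{2^{k+1}}=\frac{|P_k(z)|^2}{2^k}-1=1-\frac{|Q_k(z)|^2}{2^k}. \tag{1}$$
This is a real trigonometric polynomial of degree at most $2^k-1$, and $\|f_k\|\le1$. We write $\langle F\rangle=\frac1{2\pi}\int_0^{2\pi}F(t)\,dt$.

The following identities are known. The first is classical, the second is Littlewood's computation of the $L^4$ norm of $P_k$ [7], and the third is a form of an observation of Erdélyi [4, Lemma 3.1]. One recursion proves all three.

**Lemma 2.**

(a) $f_k(t+\pi)=-f_k(t)$.

(b) $\langle f_k^2\rangle=\frac13\big(1-(-\frac12)^k\big)$.

(c) $f_k(t_j)=(-1)^jf_{k-2}(t_j)$ *for $k\ge2$, where $t_j=2\pi j/2^k$.*

*Proof.* Let $g_k(t)=2^{-k}z^{2^k}Q_k(z)\overline{P_k(z)}$. Then $f_0=0$ and $g_0=e^{it}$. Substitute $P=P_k(z)$ and $W=z^{2^k}Q_k(z)$ into
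$$|P+W|^2-|P-W|^2=4\operatorname{Re}(W\overline P),$$
$$(P-W)\overline{(P+W)}=|P|^2-|W|^2-2i\operatorname{Im}(W\overline P).$$
This gives
$$f_{k+1}=\operatorname{Re}g_k,\qquad g_{k+1}=z^{2^{k+1}}\big(f_k-i\operatorname{Im}g_k\big). \tag{2}$$

(a) By (2) and induction, both $f_k$ and $g_k$ change sign under $t\mapsto t+\pi$.

(b) Only positive powers of $z$ occur in $g_k$, so $\langle g_k^2\rangle=0$. Also $|g_k|^2=1-f_k^2$ by (1). Hence
$$\langle f_{k+1}^2\rangle=\tfrac12\big\langle |g_k|^2+\operatorname{Re}(g_k^2)\big\rangle=\tfrac12\big(1-\langle f_k^2\rangle\big),$$
and (b) follows by induction.

(c) By (2), $f_k=\operatorname{Re}\big(z^{n/2}(f_{k-2}-i\operatorname{Im}g_{k-2})\big)$. At $t=t_j$ we have $z^{n/2}=(-1)^j$. ∎

## 3. Alternating sums are bounded

The next lemma is a discrete relative of Bohr's principle [2] that a bounded function with no low frequencies has a bounded primitive.

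**Lemma 3.** *Let $T$ be a real trigonometric polynomial of degree at most $n/4$ with $\|T\|\le1$. Then for all integers $p\le q$,*
$$\Big|\sum_{j=p}^q(-1)^jT(t_j)\Big|\le\frac32 .$$

*Proof.* Let $h=\pi/n$ and write $T(t)=\sum_{|m|\le n/4}c_me^{imt}$. Since $|mh|\le\pi/4$, we may define the real trigonometric polynomial
$$U(t)=\sum_{|m|\le n/4}\frac{c_m}{2\cos mh}\,e^{imt}.$$
It satisfies $T(t)=U(t-h)+U(t+h)$. As $t_j+h=t_{j+1}-h$, the sum in the lemma telescopes to
$$(-1)^pU(t_p-h)+(-1)^qU(t_q+h).$$
It remains to show that $\|U\|\le3/4$. By Taylor's formula and two applications of Bernstein's inequality,
$$\|T-2U\|\le h^2\|U''\|\le\frac{\pi^2}{16}\|U\|\le\frac23\|U\|.$$
Thus $2\|U\|\le1+\frac23\|U\|$, that is, $\|U\|\le3/4$. ∎

## 4. Proofs of the theorems

### Proof of Theorem 1

By (1), $N_k(\eta)$ counts the solutions of $f_k=\eta$ or of $f_k=-\eta$, according to the choice of $R_k$. These two counts are equal by Lemma 2(a). So we may assume $\eta\ge0$ and count the solutions of $f_k=\eta$.

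Put $a_j=f_k(t_j)$, with indices taken modulo $n$. By Lemma 2,
$$a_j=(-1)^jf_{k-2}(t_j),\qquad a_{j+n/2}=-a_j .$$

**Step 1: the sum of squares is large.** The trigonometric polynomial $f_{k-2}^2$ has degree less than $n$, so its average over the $n$ points $t_j$ equals its mean. Lemma 2(b) gives
$$\sum_j a_j^2=n\langle f_{k-2}^2\rangle\ge\frac{n-4}3.$$
Using $a_{j+n/2}=-a_j$, we obtain
$$2\sum_{a_j>\eta}a_j^2=\sum_{|a_j|>\eta}a_j^2\ \ge\ \frac{n-4}3-\eta^2n. \tag{3}$$
If no $a_j$ exceeds $\eta$, then (3) shows that the claimed bound is at most $0$, and we are done. Otherwise some $a_j>\eta$, and then $a_{j+n/2}<\eta$.

**Step 2: each run gives two solutions.** Consider the maximal blocks $a_p,\dots,a_q$ of cyclically consecutive terms that are all $\ge\eta$. Call such a block a *run* if it contains a term $>\eta$. Let $r$ be the number of runs.

For each run, $f_k-\eta$ is negative at $t_{p-1}$ and at $t_{q+1}$, and positive somewhere between them. So it has at least two distinct zeros in $(t_{p-1},t_{q+1})$. These open arcs are disjoint for different runs. Hence $N_k(\eta)\ge2r$.

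**Step 3: the squares in a run add up to at most $5/4$.** The terms of a run lie in $[0,1]$. Their sum is at most $3/2$, by Lemma 3 with $T=f_{k-2}$. Let $x$ be the largest term. If $x\le1/2$, the sum of squares is at most $3x/2\le3/4$. If $x>1/2$, it is at most
$$x^2+\Big(\frac32-x\Big)^2=\frac54-(2x-1)(1-x)\le\frac54 .$$

Every term $a_j>\eta$ belongs to a run, so $\sum_{a_j>\eta}a_j^2\le\frac54r$. Combining this with Step 2 and (3), we get
$$N_k(\eta)\ge2r\ge\frac45\Big(\frac{n-4}3-\eta^2n\Big)=\frac4{15}\Big((1-3\eta^2)n-4\Big).$$
This proves Theorem 1, and with it Theorem A(ii). ∎

### Proof of Theorem A(i)

This part was already elementary. For completeness, here is Erdélyi's argument in our notation.

Suppose $f_k$ has no zero in $[t_j,t_{j+1}]$. Then $f_{k-2}(t_j)f_{k-2}(t_{j+1})<0$ by Lemma 2(c), so $f_{k-2}$ changes sign in $(t_j,t_{j+1})$. Since $f_{k-2}$ has degree at most $n/4-1$, this happens for at most $n/2-2$ values of $j\in\{0,\dots,n-1\}$.

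Thus at least $n/2+2$ of the intervals contain a zero of $f_k$. Each point modulo $2\pi$ lies in at most two of them, so $N_k(0)\ge n/4+1$. ∎

## 5. A supplement: all levels

This section is not needed for the results above. It shows that if one does allow Rodgers's theorem, Lemma 3 gives a linear lower bound at every level $|\eta|<1$.

Rodgers's theorem [8, Theorem 1.1] states that for $0\le\alpha<\beta\le1$, the measure of
$$\{t\in[0,2\pi):\ \alpha\le |P_k(e^{it})|^2/(2n)\le\beta\}$$
tends to $2\pi(\beta-\alpha)$ as $k\to\infty$.

**Proposition 4.** *For fixed $\eta$ with $0<|\eta|<1$, as $k\to\infty$,*
$$N_k(\eta)\ge\Big(\frac{|\eta|(1-|\eta|)}{3+2|\eta|}-o(1)\Big)n .$$

*Proof.* As before, we may assume $\eta>0$ and count the solutions of $f_k=\eta$. The components of $\{f_k>\eta\}$ are open arcs, and their left endpoints are distinct solutions. By Rodgers's theorem their total length is $\pi(1-\eta)+o(1)$.

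If one of these arcs contains $L$ of the points $t_j$, then $L\eta\le3/2$ by Lemmas 2(c) and 3. Its length is therefore at most
$$\frac{2\pi(L+1)}n\le\frac{\pi(3+2\eta)}{\eta n}.$$
Dividing the total length by this bound gives the result. ∎

Since $f_k$ has degree $n-1$ for $k\ge1$, we also have $N_k(\eta)\le2(n-1)$. Together with Theorem 1 at $\eta=0$, this shows that $N_k(\eta)$ has exact order $n$ for every fixed $\eta\in(-1,1)$.
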